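# A short proof of the rigidity and ε-regularity theorems of Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of the theorems of J. Wang and Y. Wang on the asymptotic volume ratio and the ε-regularity of Ricci shrinkers. The main tool is a monotonicity formula for Perelman's reduced distance along a path that first goes backward in time and then returns. It shows that the Gaussian volume of a shrinker is at most 1 at every point and scale, and that the curvature is bounded where this volume is close to 1. This replaces the two-sided pseudolocality theorem and the structure theory behind it.

**Contents.** 1. Introduction. 2. Asymptotic volume ratio. 3. Monotonicity and regularity of Gaussian volume. 4. ε-regularity theorems of local entropy and curvature. 5. Structure at infinity.

## 1. Introduction

A Ricci shrinker $(M^n,g,f,p)$ consists of a complete connected Riemannian manifold, a function $f$ with $Ric+\operatorname{Hess}f=\frac12g$, and a minimum point $p$ of $f$. We normalize $f$ and define $\boldsymbol\mu$ by
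$$R+\Delta f=\frac n2,\qquad R+|\nabla f|^2=f,\qquad e^{\boldsymbol\mu}=\int_M(4\pi)^{-n/2}e^{-f}\,dV.\tag{1.1}$$
It is known that $R\ge0$ [Ch] and $\boldsymbol\mu\le0$ [LW]. If $M$ is non-compact, the asymptotic volume ratio $\mathbf A=\lim_{r\to\infty}|B(x,r)|/(\omega_nr^n)$ exists and does not depend on $x$ [CLY].

The first main result of Wang–Wang [WW] is the following rigidity theorem, which comes with a local version.

**Theorem 1.1** ([WW, Theorem 1.1]). *Every non-compact Ricci shrinker satisfies $\mathbf A\le e^{\boldsymbol\mu}$. Equality holds if and only if it is the Gaussian soliton. Otherwise $\mathbf A\le1-\varepsilon$ for some $\varepsilon=\varepsilon(n)>0$.*

**Theorem 1.2** ([WW, Theorem 1.2]). *There is $\varepsilon=\varepsilon(n)>0$ such that a Ricci shrinker with $|B(p,\varepsilon^{-1})|\ge(1-\varepsilon)\omega_n\varepsilon^{-n}$ is flat.*

The proofs in [WW], and their extension to metric solitons in [WZ], compute the limit of a monotone weighted volume from the asymptotics of the derivative of the volume function. They then apply an entropy gap theorem. For Theorem 1.2 they also need an $L^{2-\varepsilon}$ curvature estimate. We keep the weighted volume, replace the asymptotic analysis by Fatou's lemma, and use no integral curvature estimate.

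The deeper results of [WW] concern ε-regularity. The local entropy $\boldsymbol\nu$ is recalled in Section 4.

**Theorem 1.3** ([WW, Theorems 1.5, 1.6, 1.8]). *Let $x$ be a point of a Ricci shrinker and $r>0$. Then $|Rm|(x)\le\varepsilon^{-1}r^{-2}$ in each of the following cases.*

*(a) $\boldsymbol\nu(B(x,r),r^2)\ge-\varepsilon$, where $\varepsilon=\varepsilon(n)>0$.*

*(b) $\boldsymbol\mu\ge\boldsymbol\mu_0$ and $\int_{B(x,r)}|Rm|^{n/2}\le\varepsilon$, where $\varepsilon=\varepsilon(n,\boldsymbol\mu_0)>0$.*

*(c) $n=4$, $\boldsymbol\mu\ge\boldsymbol\mu_0$, $r\le1$, $\int_{B(x,2r)}R^2\le\varepsilon$ and $f(x)\ge\varepsilon^{-1}r^{-2}$, where $\varepsilon=\varepsilon(\boldsymbol\mu_0)>0$.*

**Theorem 1.4** ([WW, Theorems 1.7, 1.8]). *Suppose a non-compact Ricci shrinker has $\int_M|Rm|^q<\infty$ for some $q>\frac n2$, or has $n=4$ and $\int_MR^q<\infty$ for some $q>2$. Then it is $C^k$ asymptotic to a cone for all $k$.*

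The difficulty in Theorem 1.3 is that $|\nabla f|$ may be very large at scale $r$, so elliptic estimates are not uniform. In [WW] it is overcome by the two-sided pseudolocality theorem of Li–Wang [LW2], which rests on Bamler's compactness and structure theory [Ba]. For compact flows, He–Yan [HY] recently proved backward pseudolocality without that theory. They use Bamler's heat kernel estimates, his ε-regularity theorem for the Nash entropy, and an induction over scales.

We work instead with the *Gaussian volume*
$$\Theta(x,r)=(4\pi r^2)^{-n/2}\int_Me^{-d^2(x,\cdot)/4r^2}\,dV.$$

**Theorem 1.5.** *On every Ricci shrinker, $\Theta(x,r)\le1$ for all $x$ and $r$. There is $\varepsilon_0=\varepsilon_0(n)>0$ such that $\Theta(x,r)\ge1-\varepsilon_0$ implies $|Rm|(x)\le(\varepsilon_0r)^{-2}$.*

The proof uses only Perelman's basic formulas for the reduced distance and the distance function, the rigidity of the reduced volume, and Hamilton's compactness theorem. It involves no heat kernel, no entropy and no singular limit. Letting $r\to\infty$ gives the gap in Theorem 1.1. Taking $r$ small gives the pseudolocality needed for Theorem 1.3.

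The closest earlier statement is due to G. Wang and Y. Zhang [WZ, Theorem 1.4]. It applies to flows that need not be solitons, but it assumes almost Euclidean volume at all smaller radii and a Type I bound on $R$, and its proof uses [Ba]. Blow-up arguments with the reduced volume appear in [Yo] and [ChZ]. Propagating an almost Euclidean quantity along a worldline is also the scheme of [HY]. Gaussian volumes are studied for another purpose in [FHS]. The ingredient that appears to be new is Proposition 3.1.

Some substantial outside results remain in the applications, and each is stated where it is used. In particular, Theorem 1.2 uses Yokota's entropy gap and Theorem 1.4 uses a theorem of Munteanu–Wang, as in [WW]. For Theorem 1.3(c), one application of a theorem of Cheeger–Naber replaces the orbifold compactness theorem of [LW3]. The results of [WW] on global lower bounds for $\int R^k$ (its Theorems 1.3 and 1.4) are independent of those above, and we do not treat them.

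Unless stated otherwise, $C$ denotes a constant depending only on $n$.

## 2. Asymptotic volume ratio

Put $\rho=2\sqrt f$. By (1.1), $|\nabla\rho|\le1$. By [CZ, HM], balls have polynomial volume growth and
$$d(p,\cdot)-5n\le\rho\le d(p,\cdot)+\sqrt{2n}.$$

Let $m$ be the probability measure $t^{n/2}e^{-t}dt/\Gamma(\frac n2+1)$ on $(0,\infty)$. For any function $w\ge0$, Fubini's theorem gives
$$(4\pi r^2)^{-n/2}\int_Me^{-w^2/4r^2}dV=\int_0^\infty\frac{|\{w<2r\sqrt t\}|}{\omega_n(2r\sqrt t)^n}\,dm(t).\tag{2.1}$$
By Fatou's lemma, when $w=\rho$ or $w=d(x,\cdot)$, the lower limit of (2.1) as $r\to\infty$ is at least $\mathbf A$.

**Proof of Theorem 1.1.** Following [WW], let $u=(4\pi\tau)^{-n/2}e^{-f/\tau}$ and $h(\tau)=\int_Mu\,dV$. By (1.1),
$$\tau\,\partial_\tau u+\operatorname{div}(u\nabla f)=-\Big(1-\frac1\tau\Big)Ru.$$
All terms decay like a Gaussian, so $\tau h'=-(1-\frac1\tau)\int Ru\le0$ for $\tau\ge1$. Since $h(r^2)$ is (2.1) with $w=\rho$,
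$$e^{\boldsymbol\mu}=h(1)\ge\lim_{\tau\to\infty}h(\tau)\ge\mathbf A.$$

Equality forces $R\equiv0$. The identity $\Delta R-\langle\nabla f,\nabla R\rangle=R-2|Ric|^2$ then gives $Ric=0$. Hence $\operatorname{Hess}f=\frac12g$, which characterizes the Gaussian soliton. Conversely, that soliton has $\mathbf A=e^{\boldsymbol\mu}=1$.

Finally, suppose $\mathbf A>1-\varepsilon_0$. For each $x$ we have $\Theta(x,r)\ge1-\varepsilon_0$ for all large $r$, so $Rm(x)=0$ by Theorem 1.5. Thus the shrinker is Gaussian. ∎

Yokota's gap theorem [Yo] states that $\boldsymbol\mu\le-\delta(n)<0$ on every non-flat shrinker. If one quotes it, as [WW] does, the last paragraph can be dropped and Theorem 1.1 does not depend on Section 3.

**Proof of Theorem 1.2.** Let $V(r)=|\{\rho<r\}|$ and $X(r)=\int_{\{\rho<r\}}R$. By [CZ, CLY], $0\le X\le\frac n2V$, and $r^{-n}V-4r^{-n-2}X$ is nonincreasing for $r\ge\sqrt{2n+4}$. Hence
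$$\frac{V(r)}{r^n}\ge\Big(1-\frac{2n}{r_1^2}\Big)\frac{V(r_1)}{r_1^n}\qquad\text{for }\sqrt{2n+4}\le r\le r_1.$$

Take shrinkers satisfying the hypothesis with $\varepsilon=1/k$, and let $r_1=k+\sqrt{2n}$. Then $\liminf_kV_k(r)/(\omega_nr^n)\ge1$ for each fixed $r\ge\sqrt{2n+4}$. By (2.1) and Fatou's lemma, for every $\tau\ge1$,
$$\liminf_ke^{\boldsymbol\mu_k}\ge\liminf_kh_k(\tau)\ge m\big([\tfrac{n+2}{2\tau},\infty)\big).$$
Letting $\tau\to\infty$ gives $\boldsymbol\mu_k\to0$. By Yokota's theorem the shrinkers are flat for large $k$. ∎

## 3. Monotonicity and regularity of Gaussian volume

Let $\varphi_\tau$ be the flow of $-\nabla f$ at time $\log(1+\tau)$. The metrics $g_\tau=(1+\tau)\varphi_\tau^*g$, $\tau\ge0$, solve the backward Ricci flow $\partial_\tau g_\tau=2Ric$. Restarting this flow at any time $\tau_0$ gives a rescaled copy of it. Scale-invariant statements about $g$ therefore hold for every $g_\tau$. A subscript $\tau$ on balls, distances and volumes refers to $g_\tau$.

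The function $\rho_\tau=\rho\circ\varphi_\tau$ is proper on $M\times[0,T]$ for each $T$, and
$$\partial_\tau\rho_\tau\le0,\qquad|\nabla\rho_\tau|_{g_\tau}\le1.\tag{3.1}$$

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_j=\chi(f\circ\varphi_\tau/j)$. By (1.1), $|\partial_\tau\chi_j|+|\Delta\chi_j|$ is bounded uniformly in $j\ge1$, and it vanishes where $f\circ\varphi_\tau\le j$. So if a function $U\ge0$ has Gaussian decay in $\rho_\tau$, locally uniformly in time, we may integrate a distributional inequality for $U$ over $M$ and discard the term $\Delta U$. We will do this twice.

Fix $x\in M$. For a curve $\gamma:[0,\tau]\to M$ starting at $x$, put
$$L(\gamma)=2\sqrt\tau\int_0^\tau\sqrt\sigma\,\big(R+|\gamma'|^2\big)_{g_\sigma}d\sigma.$$
Let $L(y,\tau)$ be the infimum over curves ending at $y$, and set $L(\cdot,0)=d^2(x,\cdot)$. This is Perelman's $\bar L=4\tau\ell$. Since $R\ge0$, the Cauchy–Schwarz inequality and (3.1) give
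$$\int_0^\tau|\gamma'|_{g_\sigma}d\sigma\le\sqrt{L(\gamma)},\qquad\rho_\sigma(\gamma(\sigma))\le\rho(x)+\sqrt{L(\gamma)}.\tag{3.2}$$

Thus curves with bounded $L(\gamma)$ stay in a compact set. Minimizers therefore exist, and the arguments of [P, §7] (see [Ye] for details) apply without a global curvature bound. They show that $L$ is locally Lipschitz for $\tau>0$ and that
$$|\nabla L|^2=4L+16\tau^2R-8\tau\,\partial_\tau L,\qquad\partial_\tau L+\Delta L\le2n.\tag{3.3}$$
The identity holds almost everywhere, and the inequality holds in the sense of distributions. These are [P, (7.5), (7.6), (7.15)].

We now let the width of the Gaussian vary independently of time:
$$G(s,\tau)=(4\pi s)^{-n/2}\int_Me^{-L(\cdot,\tau)/4s}\,dV_\tau.$$
Then $G(\tau,\tau)$ is the reduced volume, and $G(r^2,0)=\Theta(x,r)$.

**Proposition 3.1.** *Let $r>0$ and $\tau(s)=s-s^2/r^2$. Then $G(s,\tau(s))$ is nonincreasing for $0<s<r^2$, and*
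$$\Theta(x,r)\le G(s,\tau(s))\le1.$$
*In particular $\Theta\le1$, and $G(s,\tau)\le1$ whenever $0\le\tau<s$.*

**Proof.** Let $U=(4\pi s)^{-n/2}e^{-L(\cdot,\tau(s))/4s}$. By (3.3),
$$\frac{\partial_sU}U=-\frac n{2s}+\frac L{4s^2}-\frac{\tau'\,\partial_\tau L}{4s},$$
$$\frac{\Delta U}U=-\frac{\Delta L}{4s}+\frac{|\nabla L|^2}{16s^2}\ge-\frac n{2s}+\frac L{4s^2}+\Big(1-\frac{2\tau}s\Big)\frac{\partial_\tau L}{4s}+\frac{\tau^2}{s^2}R.$$
Our path solves $\tau'=2\tau/s-1$, so the terms containing $\partial_\tau L$ agree. Also $\partial_s\,dV=\tau'R\,dV$ and $\tau'-\tau^2/s^2=-s^2/r^4$. Therefore
$$\partial_s(U\,dV)\le\Big(\Delta U-\frac{s^2}{r^4}RU\Big)dV\le\Delta U\,dV.$$
This holds in the sense of distributions, since $L$ is locally Lipschitz and $\tau'$ vanishes only once. By (3.2), $U$ has Gaussian decay. Integrating gives the monotonicity.

At both ends of the path, $\tau\to0$. Testing $L$ with a minimizing $g$-geodesic parametrized proportionally to $\sqrt\sigma$ gives $L\le d^2(x,\cdot)+o(1)$ on compact sets. By Fatou's lemma, the limit of $G$ as $s\to r^2$ is at least $\Theta(x,r)$.

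Now let $s\to0$. By (3.2), the region $\{\rho_\tau\ge\rho(x)+1\}$ contributes $o(1)$ to $G$. Minimizers ending in the complementary region stay in a fixed compact set, on which $g_\sigma=(1+o(1))g$. Hence $L\ge(1-o(1))\,d^2(x,\cdot)$ in that region, and the limit of $G$ is at most $1$.

For the last assertion, take $r^2=s^2/(s-\tau)$. ∎

Next we control how $\Theta$ depends on its center. Fix $r>0$ and $0\le\eta\le\min\{1,r^{-1}\}$, and define on $M\times[0,\infty)$ the nonnegative continuous function
$$E(y,\tau)=r\big(1-\Theta_\tau(y,r)\big)+\eta\big(\rho_\tau(y)+\tau\big).$$
The second term serves only to make $E$ proper when $\eta>0$.

**Lemma 3.2.** *There is $a=a(n)>0$ with the following property. Let $0<b\le r$ and $K\ge1$. Suppose $|Rm|\le b^{-2}$ at every point where $E\le E(y,\tau_0)+Kb$. Then*
$$|Rm|\le b^{-2}\quad\text{on}\quad B_{\tau_0}(y,aKb)\times[\tau_0,\tau_0+aKb^2].$$

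**Proof.** We have $t\,e^{-t^2/4r^2}\le Cr\,e^{-t^2/8r^2}$ and $\Theta(\cdot,\sqrt2r)\le1$. So $W=(4\pi r^2)^{-n/2}e^{-d^2/4r^2}$, with $d=d_\tau(z,\cdot)$, satisfies
$$\int_Md\cdot W\,dV_\tau\le Cr.\tag{3.4}$$
Differentiating in $z$ and using (3.1), we see that $E$ is $C_0$-Lipschitz on each time slice, for some $C_0=C_0(n)\ge1$.

Suppose that $E(z,\tau)\le E(y,\tau_0)+Kb/2$ during some time interval. Then $|Rm|\le b^{-2}$ on $B_\tau(z,b/2C_0)$ at those times. Outside this ball, Perelman's distance estimate [P, Lemma 8.3(a)], which needs only an upper Ricci bound on the ball, gives $(\partial_\tau+\Delta)d\le C/b$. Inside it, $\Delta d\le C/d$ by Laplacian comparison, and $\partial_\tau d\le Cd/b^2$. Hence, as distributions on all of $M$,
$$(\partial_\tau+\Delta)d^2\le C\Big(1+\frac db\Big),\qquad(\partial_\tau+\Delta)W\ge-\frac C{r^2}\Big(1+\frac db\Big)W.$$
Integrate, using $\partial_\tau dV=R\,dV\ge0$, (3.4) and $b\le r$. This gives $\partial_\tau\Theta_\tau(z,r)\ge-C/(rb)$. By (3.1), $E(z,\cdot)$ therefore grows at rate at most $C_1/b$ on this interval, with $C_1=C_1(n)$.

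Take $a=1/(4\max\{C_0,C_1\})$. If $z\in B_{\tau_0}(y,aKb)$, then $E(z,\tau_0)<E(y,\tau_0)+Kb/4$. By the growth bound, $E(z,\cdot)$ cannot reach $E(y,\tau_0)+Kb/2$ within time $aKb^2$. ∎

**Proof of Theorem 1.5.** The bound $\Theta\le1$ is part of Proposition 3.1. If the second assertion fails, then for every large $k$ there are a shrinker, a point $x$ and a radius $r$ with
$$\Theta(x,r)\ge1-k^{-2},\qquad|Rm|^{-1/2}(x)<r/k^2.$$

Choose $\eta>0$ so small that $E(x,0)\le2r/k^2$. The function $E+k|Rm|^{-1/2}$ takes values in $(0,\infty]$ and has compact sublevel sets. Let it attain its minimum at $(y,\tau_0)$, and put $b=|Rm|^{-1/2}(y,\tau_0)$. The minimum is at most $3r/k$, so
$$b\le3r/k^2,\qquad\Theta_{\tau_0}(y,r)\ge1-3/k.$$
By minimality, $|Rm|^{-1/2}\ge b/2$ wherever $E\le E(y,\tau_0)+kb/2$. Thus Lemma 3.2 applies with $K=k$ and with $b/2$ in place of $b$.

Shift $\tau_0$ to $0$ and rescale so that $b=1$. We obtain flows with base points $y_k$ and radii $r_k\to\infty$ such that
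$$|Rm|(y_k,0)=1,\qquad|Rm|\le4\ \text{ on }B_0(y_k,ak/2)\times[0,ak/4],\qquad\Theta(y_k,r_k)\ge1-3/k.$$

Base $L_k$ and $G_k$ at $y_k$, and let $\tau_k=1-r_k^{-2}$. Proposition 3.1 gives $G_k(1,\tau_k)\ge1-3/k$ and $G_k(2,\tau_k)\le1$. The second bound controls the tail of the first integral: for every $\Lambda>0$,
$$\int_{\{L_k(\cdot,\tau_k)\le\Lambda\}}(4\pi)^{-n/2}e^{-L_k/4}\,dV_{\tau_k}\ge1-\frac3k-2^{n/2}e^{-\Lambda/8}.\tag{3.5}$$
By (3.2) and the curvature bound, for large $k$ all minimizers ending in this sublevel set stay in $B_0(y_k,C\sqrt\Lambda)$.

Taking one large $\Lambda=\Lambda(n)$ in (3.5) bounds the volume of this ball from below. By [CGT], the injectivity radius at $y_k$ is then bounded below. By Shi's estimates [Shi] and the local form of Hamilton's compactness theorem [Ha], a subsequence converges smoothly to a complete flow on $0\le\tau\le\frac32$. The limit has bounded curvature and $|Rm|(y_\infty,0)=1$.

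The minimizers above lie in a region of smooth convergence. Hence $L_\infty\le L_k+o(1)$ on the sublevel set in (3.5). Letting $k\to\infty$ and then $\Lambda\to\infty$, we find that the reduced volume of the limit at $\tau=1$ is at least $1$. A complete flow of bounded curvature with this property is Euclidean on $[0,1]$ ([P, §7], [Yo, Theorem 2.1]). This contradicts $|Rm|(y_\infty,0)=1$. ∎

**Corollary 3.3** (backward pseudolocality). *For each $\kappa>0$ there is $\delta=\delta(n,\kappa)>0$ with the following property. If $|Rm|\le r^{-2}$ on $B(x,r)$ and $|B(x,r)|\ge\kappa r^n$, then $|Rm|(x,\tau)\le(\delta r)^{-2}$ for $0\le\tau\le(\delta r)^2$.*

**Proof.** By [CGT], the injectivity radius at $x$ is at least $c(n,\kappa)r$. Günther's volume comparison and (2.1) give $\Theta(x,r')\ge1-\varepsilon_0/2$ for $r'=\theta(n,\kappa)r$ with $\theta$ small.

Define $E$ with radius $r'$ and $\eta=0$, and put $b=\varepsilon_0r'/2$. Wherever $E\le E(x,0)+b$ we have $\Theta\ge1-\varepsilon_0$, and hence $|Rm|\le b^{-2}$ by Theorem 1.5. Apply Lemma 3.2 with $K=1$. ∎

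## 4. ε-regularity theorems of local entropy and curvature

For an open set $\Omega$, the local entropy $\boldsymbol\nu(\Omega,T)$ is the infimum of
$$\int_\Omega\big(\tau(R\phi^2+4|\nabla\phi|^2)-\phi^2\log\phi^2\big)dV-n-\frac n2\log4\pi\tau$$
over $0<\tau\le T$ and $\phi\in C_c^\infty(\Omega)$ with $\int\phi^2=1$. It is invariant under parabolic scaling, and it does not decrease when $\Omega$ or $T$ shrinks. We use three standard facts.

- **(E1)** If $R\le\Lambda r^{-2}$ on $B(x,r)$, then $|B(x,r)|\ge c(n,\Lambda)\,e^{\boldsymbol\nu(B(x,r),r^2)}r^n$ [Wa, Theorem 3.3].
- **(E2)** On a shrinker, $\boldsymbol\nu(\Omega,T)\ge\boldsymbol\mu$ for all $\Omega$ and $T$ [LW, Theorem 1].
- **(E3)** A complete manifold of bounded curvature with $\boldsymbol\nu(M,1)\ge0$ is Euclidean ([Wb, Proposition 3.2]; see also [LNN, Lemma 3.1]). This is the equality case of Perelman's entropy monotonicity.

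Note also that $\Theta\le1$ gives $|B(x,r)|\le Cr^n$ on every shrinker.

**Lemma 4.1.** *Let $(M_k,g_k,y_k)$ be rescaled shrinkers and $N_k\to\infty$. Suppose that $|Rm|\le\Lambda$ on $B(y_k,N_k)$ and $\boldsymbol\nu(B(y_k,N_k),1)\ge-\Lambda$ for a fixed $\Lambda$. Then a subsequence converges smoothly to a complete manifold of bounded curvature. If the limit has $R\equiv0$, it is Ricci-flat.*

**Proof.** By (E1), Corollary 3.3 applies at every point of $B(y_k,N_k-1)$ with uniform constants. So the curvature is uniformly bounded on this ball for a definite interval of backward time. By [Shi, Ha], the flows subconverge smoothly.

The limit flow has $R\ge0$ and $\partial_\tau R=-\Delta R-2|Ric|^2$. If $R\equiv0$ at $\tau=0$, then $0\le\partial_\tau R=-2|Ric|^2$ there. ∎

Case (c) needs one more lemma. We use the following results on non-collapsed manifolds with bounded Ricci curvature. Both are local statements about relatively compact balls.

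- Tangent cones of Gromov–Hausdorff limits are metric cones, and they split off any line they contain [CC].
- For each $v>0$ there is $\delta(n,v)>0$ as follows [CN, §6]. Suppose $|Ric|\le\delta$, $|B(y,1)|\ge v$, and $B(y,2)$ is $\delta$-close to the ball of radius $2$ about the vertex of a cone $\mathbb R^{n-3}\times C(Z)$. Then the $C^1$ harmonic radius at $y$ is at least $1$.

**Lemma 4.2.** *Let $y_k$ be points of four-dimensional shrinkers with $\boldsymbol\mu\ge\boldsymbol\mu_0$. Suppose $F_k=f_k(y_k)\to\infty$ and $\int_{B(y_k,10F_k^{-1/2})}R^2\to0$. Then $|Rm|(y_k)/F_k$ is bounded.*

**Proof.** It suffices to find a bounded subsequence. Replace $g_k$ by $F_kg_k$ and put $u=f_k-F_k$. On $B_k=B(y_k,10)$,
$$Ric+\operatorname{Hess}u=\frac{g_k}{2F_k},\qquad R+|\nabla u|^2=1+o(1),\qquad\int_{B_k}R\to0.$$
So $R$, $|\nabla u|$ and $|\Delta u|$ are bounded on $B_k$. By (E1) and (E2), the balls inside $B_k$ are uniformly non-collapsed.

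We use the conformal change of Z. Zhang [Zh]. The metric $\hat g_k=e^{-u}g_k$ has
$$Ric(\hat g_k)=Ric+\operatorname{Hess}u+\tfrac12du\otimes du+\tfrac12(\Delta u-|\nabla u|^2)g_k,$$
which is bounded. Pass to Gromov–Hausdorff limits of $B(y_k,5)$ for both metrics. Since $|u|\le2d(y_k,\cdot)$, the two limits have the same tangent cones at $y_\infty$.

Let $\Phi_t$ be the flow of $\nabla u$. For $|t|\le1$ it maps $B(y_k,1)$ into $B(y_k,3)$ and distorts volume by a bounded factor. Averaging over small balls, we find points $z_k$ with $d(z_k,y_k)\to0$ and $\int_{-1}^1R(\Phi_tz_k)\,dt\to0$. Consequently
$$u(\Phi_1z_k)-u(\Phi_{-1}z_k)=\int_{-1}^1|\nabla u|^2(\Phi_tz_k)\,dt\to2.$$
Since $|\nabla u|\le1+o(1)$, these flow lines subconverge to a minimizing geodesic with midpoint $y_\infty$. A tangent cone at $y_\infty$ therefore contains a line through its vertex, and so has the form $\mathbb R\times C(Z)$.

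As $n-3=1$, the Cheeger–Naber theorem applies to $\hat g_k$ at a small fixed scale. It bounds the harmonic radius at $y_k$ from below. Thus on $B(y_k,\theta)$ the metric $\hat g_k$, and hence also $g_k$, is $(1+O(\theta))$-bi-Lipschitz to a Euclidean metric, uniformly in $k$. By (2.1), $\Theta(y_k,r)\ge1-\varepsilon_0$ for some fixed $r>0$. Theorem 1.5 now bounds $|Rm|(y_k)$. ∎

**Proof of Theorem 1.3.** We follow the blow-up scheme of [WW]. Suppose one of the statements fails for $\varepsilon=1/k$, at points $x_k$ and radii $r_k$.

Let $y_k$ maximize $|Rm|\cdot(r_k-d(x_k,\cdot))^2$ on $\overline{B(x_k,r_k)}$, and put $Q_k=|Rm|(y_k)\ge kr_k^{-2}$. The ball of radius $\sqrt k/2$ about $y_k$ in the metric $\tilde g_k=Q_kg_k$ lies in $B_{g_k}(x_k,r_k)$, and on it $|Rm_{\tilde g_k}|\le4$. The entropy bound in Lemma 4.1 holds by hypothesis in case (a), and by (E2) in cases (b) and (c). We obtain a smooth limit $(M_\infty,g_\infty,y_\infty)$ with $|Rm|(y_\infty)=1$. It remains to show that this limit is flat.

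*(a)* Compactly supported test functions on $M_\infty$ can be transplanted to $M_k$, so $\boldsymbol\nu(M_\infty,1)\ge0$. Apply (E3).

*(b)* By scale invariance, $\int_{M_\infty}|Rm|^{n/2}=0$.

*(c)* By scale invariance $R\equiv0$ on $M_\infty$, so the limit is Ricci-flat. Since $r_k\le1$, we have $Q_k\to\infty$ and
$$\sqrt{f_k(y_k)}\ge\frac{\sqrt k}{r_k}-\frac12\ge\frac{\sqrt k}{2r_k}.$$
For large $k$, the ball in Lemma 4.2 thus lies in $B(x_k,2r_k)$. That lemma gives $f_k(y_k)\ge cQ_k$ with $c>0$ independent of $k$. In the metric $\tilde g_k$,
$$|\nabla f_k|^2(y_k)=\frac{f_k(y_k)}{Q_k}-R(y_k)\ge c-o(1),\qquad\operatorname{Hess}f_k=\frac{\tilde g_k}{2Q_k}-Ric\to0$$
locally uniformly. So $\nabla f_k/|\nabla f_k|(y_k)$ subconverges to a parallel unit vector field. Locally, $M_\infty$ is then the product of a line and a Ricci-flat three-manifold, and hence it is flat. ∎

## 5. Structure at infinity

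Munteanu–Wang [MW] proved that a shrinker whose Ricci curvature tends to zero at infinity is $C^k$ asymptotic to a cone for all $k$.

**Proof of Theorem 1.4.** By Hölder's inequality and $|B(x,2)|\le C$, the integral in Theorem 1.3(b) or (c), with $r=1$, tends to zero as $x\to\infty$. Since also $f(x)\to\infty$, Theorem 1.3 shows that $|Rm|$ is bounded on $M$.

Let $x_k\to\infty$. By (E2) and Lemma 4.1, a subsequence of $(M,g,x_k)$ converges smoothly. The limit has $R\equiv0$ because $\int_MR^q<\infty$, so it is Ricci-flat. Hence $|Ric|\to0$ at infinity, and [MW] applies. ∎
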